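# A short proof of Moebius orthogonality for bounded rank-one systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Bourgain's theorem that rank-one systems with bounded parameters are orthogonal to the Moebius function. It uses no invariant measures, joinings or spectral theory.

## (0). Introduction and Preliminaries

This note concerns the main result of [B], a case of Sarnak's conjecture that the Moebius function $\mu$ is orthogonal to all sequences of zero entropy. By the bilinear criterion of [K] and [B-S-Z], a bounded real sequence $f$ is orthogonal to $\mu$ if

$$\sum_{m\le N} f(pm)f(qm)=o(N)\tag{0.1}$$

for all large primes $p\ne q$. For rank-one systems, the difficulty lies in (0.1).

Bourgain [B] estimates (0.1) through generalized Riesz products, and treats the very rigid systems separately by the circle method. Two later proofs use weak limits of powers of the transformation $T$. El Abdalaoui, Lemańczyk and de la Rue [A-L-R] deduce from such limits that the continuous spectra of $T^p$ and $T^q$ are mutually singular, and then analyze the eigenvalues. Ryzhikov [R1], [R2] combines them with the extremality of ergodic joinings to show that $T^p$ and $T^q$ are disjoint when $T$ is totally ergodic. His is the simplest earlier argument known to us (cf. [F-K-L, §5.2.5]). Here we obtain (0.1) directly from the words defining the system.

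Given integers $w_n\ge2$ and $a_{n,j}\ge0$ $(n\ge0,\ 1\le j<w_n)$, let

$$B_0=0,\qquad B_{n+1}=B_n1^{a_{n,1}}B_n\cdots 1^{a_{n,w_n-1}}B_n,\tag{0.2}$$

and let $h_n$ be the length of $B_n$. (A stage with $w_n=1$ would change nothing.) Let $X$ be the space of sequences $(x_m)_{m\ge0}$ each of whose finite subwords occurs in some $B_n$, and let $T$ be the shift.

**Theorem 1** (Bourgain). *Suppose that $w_n<C$ and $a_{n,j}<C$ for some integer $C$ and all $n,j$. Then for every continuous function $\varphi$ on $X$,*

$$\sup_{x\in X}\Big|\sum_{m=1}^N\mu(m)\varphi(T^mx)\Big|=o(N).$$

From number theory we need only the divergence of $\sum 1/p$ and the prime number theorem for a fixed progression (cf. [M-V, §11.3]), in the form

$$\sum_{m\le N,\ m\equiv r\ (\mathrm{mod}\ d)}\mu(m)=o(N)\qquad(d\ge1,\ r\in\mathbb Z).\tag{0.3}$$

The idea is to view (0.1) as a sum along a lattice segment of direction $(p,q)$, and to study the largest asymptotic mean $M$ on such segments. A long segment contains two substantial pieces, one of which reproduces the other up to a bounded transversal displacement $\tau$. Consequently, averaging the summand with its translate by $\tau$ does not lower $M$. By repetition, $M$ is bounded by the means of $f$ on long arithmetic progressions, and these tend to zero. Whether $T$ is rigid, weakly mixing or totally ergodic plays no role.

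The comparison of two pieces displaced by spacers goes back to del Junco, Rahe and Swanson [D-R-S]; see also [G-H2] and [D]. For distinct powers it underlies the weak limits in [R1] and [A-L-R]. Maximal means are a familiar tool for linearly repetitive patterns [L-P], [D-L]. Our contribution is to combine the two in Lemma 5, which replaces the ergodic theory.

We now fix notation. The words $B_n$ are prefixes of one sequence $B\in X$. Let $A_n\ni0$ be the set of starting positions of the $w_n$ copies of $B_n$ displayed in (0.2). Let

$$S_n=A_n+A_{n+1}+\cdots$$

be the set of finite sums; each element has a unique representation. Then $B$ carries a copy of $B_n$ on each *$n$-block* $[s,s+h_n)$, $s\in S_n$. Consecutive $n$-blocks are separated by fewer than $C$ spacers. For $k\le n$ we have $S_k=A_k+\cdots+A_{n-1}+S_n$, so that

$$1_{S_k}(s+t)=1_{S_k}(t)\qquad(s\in S_n,\ 0\le t<h_n).\tag{0.4}$$

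Call $n$ *irregular* if the numbers $a_{n,j}$ and $a_{n+1,j}$, taken together, are not all equal. If only finitely many $n$ are irregular, then $B=B_k1^aB_k1^a\cdots$ for some $k,a$. All $x\in X$ then have period $h_k+a$, and Theorem 1 follows from (0.3). So we assume that infinitely many $n$ are irregular.

Put $d_n=\gcd S_n$. Since $S_{n+1}\subset S_n$, we have $d_n\mid d_{n+1}$. For irregular $n$, the number $d_n$ divides $h_n+a$ and $h_n+a'$ for some $0\le a<a'<C$, so $d_n<C$. Hence $d_n$ is eventually equal to a constant $d$. Fix any $k$ such that $d_n=d$ for all $n\ge k$, and set

$$f(m)=1_{S_k}(m)-1_{S_k}(m-d)\qquad(m\in\mathbb Z).\tag{0.5}$$

**Proposition 2.** *Let $p>C$ be prime and $1\le q<p$. Then*

$$\sup_{u,v\ge0}\Big|\sum_{m=1}^N f(u+pm)f(v+qm)\Big|=o(N).$$

We prove this in §1 and deduce Theorem 1 in §2.

## (1). Estimates on Correlations

We begin with two observations on the sets $S_n$. Write $e(\theta)=e^{2\pi i\theta}$.

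**Lemma 3.** *For every integer $D\neq0$,*

$$\sup_{u\in\mathbb Z}\Big|\sum_{0\le\nu<L}f(u+\nu D)\Big|=o(L).$$

**Proof.** Expand the indicator of a residue class mod $D$ in additive characters. It then suffices to show, for $\theta\in\frac1D\mathbb Z$ and intervals $U$ with $|U|\to\infty$, that

$$\sum_{m\in U}f(m)e(m\theta)=\big(1-e(d\theta)\big)\sum_{m\in U\cap S_k}e(m\theta)+O(d)$$

is $o(|U|)$. We may assume $d\theta\notin\mathbb Z$. For $n>k$, the interval $U$ contains at most $|U|/h_n$ whole $n$-blocks and meets at most two others. As $w_k\cdots w_{n-1}\le h_n$,

$$\Big|\sum_{m\in U\cap S_k}e(m\theta)\Big|\le |U|\prod_{k\le j<n}\Big|\frac1{w_j}\sum_{t\in A_j}e(t\theta)\Big|+2h_n.\tag{1.1}$$

Since $\gcd S_n=d$, we have $\theta S_n\not\subset\mathbb Z$ for every $n\ge k$. So infinitely many $A_j$ contain, besides $0$, some $t$ with $t\theta\notin\mathbb Z$. The corresponding factors in (1.1) are at most $1-(2-|1+e(1/D)|)/C<1$. Let $|U|\to\infty$ and then $n\to\infty$. ∎

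**Lemma 4.** *Let $n$ be irregular, $S_n=\{s_0<s_1<\cdots\}$, and $p>C$ prime. Every range $i_0\le i\le i_0+pC^2$ contains an index $i$ with $p\nmid s_{i+p}-s_i$.*

**Proof.** Let $g_i=s_{i+1}-s_i-h_n\in[0,C)$ and $W=w_nw_{n+1}<C^2$. Every $(n+2)$-block contains $W$ consecutive $n$-blocks, always with the same spacing. So each of the values $a_{n,j}$, $a_{n+1,j}$ is taken by $g_i$ on a whole residue class mod $W$.

If the assertion fails, then for $i_0\le i<i_0+pC^2$ the number

$$g_{i+p}-g_i=(s_{i+1+p}-s_{i+1})-(s_{i+p}-s_i)$$

is a multiple of $p>C$, hence zero. Thus $g_i$ is constant on the indices $i_0+\nu p$, $0\le\nu<W$. These cover all classes mod $W$, because $p\nmid W$. This contradicts the irregularity of $n$. ∎

Fix $p,q$ as in Proposition 2. A *segment* is a set

$$I=\{z+m(p,q):\ 0\le m<N\},\qquad z\in\mathbb Z_{\ge0}^2.$$

For bounded $G:\mathbb Z^2\to\mathbb R$, write $G[I]=\sum_{z\in I}G(z)$ and $G^\tau(z)=G(z+\tau)$, and define

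$$M(G)=\lim_{N\to\infty}\frac1N\sup_{|I|=N}G[I].$$

The limit exists because the supremum is subadditive in $N$. The functional $M$ is convex, and $M(G^\tau)\le M(G)$ for $\tau\in\mathbb Z_{\ge0}^2$. Also, for fixed $G$,

$$G[I]\le M(G)|I|+o(N)\quad\text{uniformly over segments with } |I|\le N.\tag{1.2}$$

Let $F(u,v)=\pm f(u)f(v)$, with either sign. Proposition 2 amounts to $M(F)\le0$. The displacements will be taken from the finite set

$$\Gamma=\{(\alpha,\beta)\in\mathbb Z^2:\ 0\le\alpha,\beta<pC,\ \ p\nmid\alpha\}.$$

**Lemma 5.** *If $G$ is a finite linear combination of translates of $F$, then*

$$M(G)\le\max_{\tau\in\Gamma}M\Big(\frac{G+G^\tau}2\Big).$$

**Proof.** Call the right side $M'$. Take a large irregular $n$, and write $h=h_n$ and $S_n=\{s_0<s_1<\cdots\}$. Thus $h\le s_{i+1}-s_i<h+C\le2h$. Put $K=2C^2+2$ and $\ell=\lfloor h/(2p)\rfloor$.

Let $I$ be any segment of $Kh$ points, and let $u$ be the abscissa of its first point. By Lemma 4 there is an $i$ with

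$$p\nmid s_{i+p}-s_i,\qquad u\le s_i\le u+2h(pC^2+1).$$

At least $2\ell$ points of $I$ have abscissa in $[s_i,s_i+h)$, and they are among the first $(K-1)h$ points of $I$. Since $q<p$, their ordinates differ by less than $h$, and so fall in at most two of the intervals $[s_j,s_{j+1})$. Hence, for some $j$, there is a segment

$$J\subset I\cap\big([s_i,s_i+h)\times[s_j,s_{j+1})\big),\qquad |J|=\ell.$$

The segment $J'=J+h(p,q)$ also lies in $I$ and is disjoint from $J$. By the choice of $i$,

$$\tau=(s_{i+p}-s_i-ph,\ \ s_{j+q}-s_j-qh)\in\Gamma.$$

Translation by $h(p,q)+\tau$ sends $(s_i+t,\,s_j+t')$ to $(s_{i+p}+t,\,s_{j+q}+t')$. By (0.4), $G$ takes the value $G(t,t')$ at both points whenever $R\le t,t'<h-R$, where $R$ depends on $G$ but not on $n$. This condition excludes only $O(1)$ points of $J$. Therefore $G[J]=G^\tau[J']+O(1)$, that is,

$$G[J]+G[J']=(G+G^\tau)[J']+O(1).$$

The rest of $I$ consists of at most three segments. Applying (1.2) to $G$ and to the finitely many functions $G+G^\tau$, we get

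$$G[I]\le 2\ell M'+(Kh-2\ell)M(G)+o(h),\tag{1.3}$$

uniformly in $I$. The supremum of the left side over $I$ is $KhM(G)+o(h)$. Hence $2\ell\,(M(G)-M')\le o(h)$. Letting $n\to\infty$ through irregular values gives $M(G)\le M'$. ∎

**Proof of Proposition 2.** Starting from $G_0=F$, Lemma 5 produces functions

$$G_{r+1}=\tfrac12\big(G_r+G_r^{\tau_r}\big),\qquad \tau_r\in\Gamma,$$

with $M(G_r)\ge M(F)$ for all $r$. Some $\tau=(\alpha,\beta)$ occurs infinitely often among the $\tau_r$.

Fix $L$. For large $r$, the function $G_r$ is a convex combination of translates $F^z$, $z\in\mathbb Z^2_{\ge0}$, in which every $F^{\nu q\tau}$ with $0\le\nu<L$ has positive weight. So for some $0<\varepsilon<1$,

$$G_r=\varepsilon H+(1-\varepsilon)H',\qquad H=\frac1L\sum_{0\le\nu<L}F^{\nu q\tau},$$

where $H'$ is again a convex combination of such translates. Since $M(H')\le M(F)$,

$$M(F)\le M(G_r)\le\varepsilon M(H)+(1-\varepsilon)M(F).$$

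Thus $M(F)\le M(H)$.

Now $q\tau=\beta(p,q)+(D,0)$, where $D=q\alpha-p\beta$ is nonzero because $p\nmid q\alpha$. Sliding a segment along itself by $\nu\beta(p,q)$ changes at most $2\nu\beta$ points. So for every segment $I$,

$$H[I]=\pm\sum_{(u,v)\in I}f(v)\cdot\frac1L\sum_{0\le\nu<L}f(u+\nu D)+O(L\beta).$$

It follows that

$$M(F)\le M(H)\le\sup_u\Big|\frac1L\sum_{0\le\nu<L}f(u+\nu D)\Big|.$$

As $D$ does not depend on $L$, Lemma 3 gives $M(F)\le0$. ∎

## (2). Sums Involving the Moebius Function

The next step is Kátai's argument [K], which goes back to Daboussi. We include it because we need uniformity in $u$.

**Lemma 6.** *Uniformly in $u\ge0$, we have $\sum_{m=1}^N\mu(m)f(u+m)=o(N)$.*

**Proof.** Call the sum $\Sigma$. Fix a finite nonempty set $\mathcal P$ of primes exceeding $C$. Let $\lambda=\sum_{p\in\mathcal P}1/p$, and let $\omega(m)$ count the $p\in\mathcal P$ dividing $m$. Expanding the square gives $\sum_{m\le N}(\omega(m)-\lambda)^2\le\lambda N+O(1)$. So by Cauchy–Schwarz,

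$$\lambda|\Sigma|\le\Big|\sum_{p\in\mathcal P}\sum_{m\le N/p}\mu(pm)f(u+pm)\Big|+\sqrt\lambda\,N+O(1).$$

Replacing $\mu(pm)$ by $\mu(p)\mu(m)$ affects only terms with $p\mid m$, and costs at most $2N\sum_{p\in\mathcal P}p^{-2}\le N$. By Cauchy–Schwarz in $m$, the squared modulus of the resulting double sum is at most

$$N\sum_{p,q\in\mathcal P}\Big|\sum_{m\le N/\max(p,q)}f(u+pm)f(u+qm)\Big|\le\lambda N^2+o(N^2).$$

Here the terms $p=q$ are bounded trivially and the others by Proposition 2. Thus $|\Sigma|\le(2\sqrt\lambda+1)N/\lambda+o(N)$ uniformly in $u$, and $\lambda$ may be taken arbitrarily large. ∎

**Proof of Theorem 1.** By uniform approximation and scaling, assume that $|\varphi|\le1$ and that $\varphi(x)$ depends only on $x_0,\dots,x_R$. Given $x$ and $N$, the word $x_0\dots x_{N+R}$ occurs in $B$ infinitely often, hence at some position $u\ge h_k$. Then $\varphi(T^mx)=\varphi(T^{u+m}B)$ for $m\le N$. All estimates below are uniform in $u\ge h_k$.

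For $0\le t<h_k$, put

$$E_t=\sum_{m=1}^N\mu(m)\,1_{S_k}(u+m-t).$$

If $s\in S_k$ and $0\le t<h_k-R$, then $\varphi(T^{s+t}B)=\varphi(T^tB)$. Allowing for the last $R$ positions of each $k$-block and for the spacers between blocks, we obtain

$$\Big|\sum_{m=1}^N\mu(m)\varphi(T^mx)\Big|\le\sum_{0\le t<h_k}|E_t|+(2R+C)\Big(\frac N{h_k}+2\Big).\tag{2.1}$$

Fix a class $r$ mod $d$. By (0.5) and Lemma 6, $E_t-E_{t+d}=o(N)$, so the $E_t$ with $t\equiv r$ all agree up to $o(N)$. Moreover $S_k\subset d\mathbb Z$. Hence the disjoint sets $S_k+t$ $(0\le t<h_k,\ t\equiv r)$ fill the nonnegative integers of the class $r$, except for spacers between $k$-blocks. By (0.3),

$$\sum_{t\equiv r}|E_t|=\Big|\sum_{t\equiv r}E_t\Big|+o(N)\le\frac{CN}{h_k}+o(N).\tag{2.2}$$

Summing (2.2) over the $d$ classes and substituting in (2.1),

$$\limsup_{N\to\infty}\ \sup_{x\in X}\frac1N\Big|\sum_{m=1}^N\mu(m)\varphi(T^mx)\Big|\le\frac{dC+2R+C}{h_k}.$$

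The numerator does not depend on $k$, which may be taken arbitrarily large. ∎

## (3). Further Comments

**(1).** The only properties of $\mu$ used are multiplicativity, the bound $|\mu|\le1$, and (0.3). So the proof covers every function with these properties, in particular the Liouville function.

**(2).** The input (0.3) cannot be avoided, since it is the special case $B_{n+1}=B_n1^{d-1}B_n$ of Theorem 1.

**(3).** In ergodic language, Lemma 5 stands in for the invariance of an ergodic joining of $T^p$ and $T^q$ under some $T^\alpha\times T^\beta$ with $p\nmid\alpha$. Lemma 3 is a combinatorial counterpart of the divisibility criteria for rational eigenvalues in [A-L-R] and [G-H1]. The difference in (0.5) removes these eigenvalues from the outset, which is why no reduction to a totally ergodic system is needed.

**(4).** The papers [A-L-R] and [R2] prove more than Theorem 1; for instance, they allow spacers after the last copy of $B_n$ in (0.2). We do not treat these extensions, nor the results of [B] on unbounded constructions and interval exchanges.
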